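\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\D{\mathcal{D}}
\def\G{\mathcal{G}}
\def\En{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp thresholds for space-filling drifts]{Sharp thresholds for space-filling Brownian motion with variable drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be standard Brownian motion in $\R^d$. We determine how rough $f$ must be for the range of $B-f$ to cover an open set. For $d\ge3$ the critical modulus of continuity is $t^{1/d}$, and it is attained. For $d=2$ the answer is an integral test, which admits the modulus $\sqrt t\log^a(1/t)$ exactly when $a>2/3$. A second test shows that non-polar functions with this modulus exist exactly when $a>1/3$. This sharpens theorems of Le~Gall (1988) and of Antunovi\'c, Peres and Vermesi (2011). We also answer a question of the latter authors about the standard Hilbert curve.
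\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a standard Brownian motion in $\R^d$, $d\ge2$. A continuous function $f\colon[0,1]\to\R^d$ is called \emph{polar} if, whatever the starting point of $B$, almost surely $B_t\ne f(t)$ for all $t\in(0,1]$. By Fubini's theorem and the Markov property, this happens exactly when the range of $B-f$ has zero volume almost surely. Graversen \cite{Grav} found non-polar $\gamma$-H\"older functions in the plane for every $\gamma<1/2$, and Le~Gall showed that some roughness is necessary.

\begin{bigtheorem}[Le~Gall \cite{LeGall}]
For $d=2$, a function $f$ is polar if $|f(t+s)-f(t)|\le\sqrt{2s\log\log(1/s)}$ for all $t$ and all small $s$. For $d\ge3$, it is polar if $|f(t+s)-f(t)|=o(s^{1/d})$ uniformly in $t$.
\end{bigtheorem}

In the other direction, a rough drift can do more than create volume.

\begin{bigtheorem}[Antunovi\'c, Peres and Vermesi \cite{APV}]\label{thm:APV}
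Let $d\ge2$ and $\gamma<1/d$. There is a $\gamma$-H\"older function $f$ such that, almost surely, the range of $B-f$ has non-empty interior.
\end{bigtheorem}

It is remarked in \cite{APV} that in the plane one function can serve for all $\gamma<1/2$. Peres and Sousi \cite{PS} proved zero-one laws for positive volume and for non-empty interior. Erraoui and Hakiki extended Theorem \ref{thm:APV} to fractional Brownian motion and to general sets of times, again below the critical exponent \cite{EH1}. They also used Gaussian sample paths to obtain non-polar drifts whose modulus is a critical power times a slowly varying factor \cite{EH2}.

Our main result identifies the optimal regularity in every dimension. A \emph{modulus} is a non-decreasing function $\omega\colon(0,1]\to(0,\infty)$ with $\omega(0+)=0$. We say that $f$ is \emph{$\omega$-continuous} if $|f(t)-f(s)|\le C\omega(|t-s|)$ for some $C$ and all $s\ne t$. For $d=2$ we make the monotonicity assumption customary in integral tests:
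\begin{equation}\label{eq:psi}
\omega(t)=\sqrt t\,\psi(t),\qquad\text{with $\psi$ non-increasing.}
\end{equation}

\begin{theorem}\label{thm:main}
Let $\omega$ be a modulus, satisfying \eqref{eq:psi} if $d=2$. There is an $\omega$-continuous function $f\colon[0,1]\to\R^d$ such that the range of $B-f$ almost surely covers an open set if and only if
\begin{itemize}
\item[(i)] $d=2$ and $\displaystyle\int_0^1\frac{dt}{t\,\psi(t)^{3/2}}<\infty$, or
\item[(ii)] $d\ge3$ and $\displaystyle\liminf_{t\to0}\omega(t)/t^{1/d}>0$.
\end{itemize}
If the condition fails, then for every $\omega$-continuous $f$ the range of $B-f$ is almost surely nowhere dense.
\end{theorem}

In particular, for $d\ge3$ Theorem \ref{thm:APV} holds at the endpoint $\gamma=1/d$. In the plane, polarity has a different threshold.

\begin{theorem}\label{thm:polar}
Let $d=2$ and let $\omega$ be a modulus satisfying \eqref{eq:psi}. There is a non-polar $\omega$-continuous function if and only if
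\[\int_0^1\frac{dt}{t\,\psi(t)^{3}}<\infty.\]
\end{theorem}

Thus the moduli that equal $\sqrt t\log^a(1/t)$ near zero fall into three classes. For $a\le1/3$ the range of $B-f$ always has zero area. For $1/3<a\le2/3$ it can have positive area, but it is always nowhere dense. For $a>2/3$ it can cover an open set.

It was shown in \cite{APV} that for $d\ge3$ the standard Hilbert curve is non-polar, and the authors asked whether it stays space-filling when Brownian motion is added. It does not, so it cannot serve as the function in Theorem \ref{thm:main}(ii).

\begin{theorem}\label{thm:Hilbert}
Let $d\ge3$ and let $H$ be the standard $d$-dimensional Hilbert curve. Almost surely, the range of $B-H$ is nowhere dense.
\end{theorem}

We write $|\cdot|$ for Euclidean norm, Lebesgue measure and total mass, and $p_v(x)=(2\pi v)^{-1}e^{-|x|^2/2v}$ for the planar heat kernel. The letters $c,C$ denote positive constants that may change from line to line. The letters $N$ and $M$ range over powers of $2$ only.

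\section{Folded Peano curves}\label{sec:curves}

\subsection{Main idea}
The following heuristic explains the exponents and is not used in the proofs. Put $\psi_n=\psi(9^{-n})$. In time $9^{-n}$ the drift can fill a square of side $\psi_n3^{-n}$, so a typical point is covered by $\psi_n^2$ such squares. The Brownian fluctuation at this scale is $3^{-n}$. It matters only for the squares whose boundary passes near the point, and there are about $\psi_n$ of these. So the number of covering squares changes by about $\sqrt{\psi_n}$, a relative change of $\psi_n^{-3/2}$. A typical point stays covered if the squares of these changes are summable. The worst point stays covered if the changes themselves are summable.

\subsection{Construction}
Let $\D_n$ be the family of intervals $[k9^{-n},(k+1)9^{-n}]\subset[0,1]$, and let $I_n(t)$ be the one containing $t$. We ignore the countably many $t$ for which this is ambiguous. The Peano curve $P\colon[0,1]\to[0,1]^2$ is continuous and measure preserving, and it maps the members of $\D_n$ onto the $9^n$ closed triadic squares of side $3^{-n}$ (see \cite{Sagan}).

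Let $\omega$ satisfy \eqref{eq:psi}, and let $\phi_n$ be the largest power of $3$ not exceeding
\[\min\{\psi(9^{-n})/\psi(1),\,(n+1)^{3/4}\}.\]
Since $\omega$ is non-decreasing, $\psi(t/9)\le3\psi(t)$. Hence $\phi_0=1$ and $\phi_n/\phi_{n-1}\in\{1,3\}$. Call $n$ a \emph{folding level} if this ratio is $3$. For $b\in\{3/2,3\}$, convergence of $\int_0^1\psi(t)^{-b}\,dt/t$ implies $\sum_n\phi_n^{-b}<\infty$.

We define continuous maps $\tau_n\colon[0,1]\to[0,1]$, affine on each member of $\D_n$, starting from $\tau_0(t)=t$. If $n$ is not a folding level, put $\tau_n=\tau_{n-1}$. If it is, then on each $I\in\D_{n-1}$ let $\tau_n$ run back and forth through $\tau_{n-1}(I)$ nine times at constant speed, with the same values as $\tau_{n-1}$ at the endpoints of $I$.

By induction, for $I\in\D_n$ the image $\tau_n(I)$ is a $9$-adic interval of length $\phi_n^2|I|$. Later steps change neither this image nor the push-forward of Lebesgue measure on $I$. So $\tau_n$ converges uniformly to a map $\tau$, and we set $f=P\circ\tau$.

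\subsection{Properties of folded Peano curves}
Let $m(n)$ be the last folding level not exceeding $n$, or $0$ if there is none. The construction gives the following.
\begin{itemize}
\item[(F1)] For $I\in\D_n$, the set $f(I)$ is a triadic square of side $\phi_n3^{-n}$, and $f$ maps Lebesgue measure on $I$ to $\phi_n^{-2}$ times area on $f(I)$.
\item[(F2)] Distinct members of $\D_n$ inside one member of $\D_{m(n)}$ are mapped to distinct squares.
\end{itemize}
By (F1), $f$ is $\omega$-continuous, and for every interval $J\subset[0,1]$ with $|J|\le2\cdot9^{1-n}$,
\begin{equation}\label{eq:density}
\int_Jp_v(f(s)-y)\,ds\le20\,\phi_n^{-2}\qquad(v>0,\ y\in\R^2).
\end{equation}
Let
\[V_n(t)=\exp\big(-3^n\dist(f(t),\partial f(I_n(t)))\big),\]
and let $Z_n(t)$ be the indicator that $t$ is within $9^{1-n}$ of an endpoint of a member of $\D_{m(n)}$. By (F1), $V_n$ has the same average over every member of $\D_n$. This average is at most $4/\phi_n$, and $\int Z_n\le18\cdot9^{m(n)-n}$. Therefore
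\begin{equation}\label{eq:means}
\int_0^1V_n\le\frac4{\phi_n},\qquad\sum_{n\ge N}\phi_n^{-2}\int_0^1Z_n\le C\phi_N^{-2}.
\end{equation}

\begin{lemma}\label{lem:scale}
For $n\ge1$,
\[\int_{9^{-n}<|s-t|\le9^{1-n}}p_{4|s-t|}(f(s)-f(t))\,ds\le C\phi_n^{-2}(V_n(t)+Z_n(t)).\]
\end{lemma}

\begin{proof}
With $z=f(s)-f(t)$, the integrand is at most $Ce^{-3^n|z|}p_{72\cdot9^{-n}}(z)$. If $Z_n(t)=0$, then by (F2) the point $f(s)$ is outside the interior of $f(I_n(t))$, so $e^{-3^n|z|}\le V_n(t)$. In either case the claim follows from \eqref{eq:density}.
\end{proof}

Discarding some times turns this into a uniform bound.

\begin{lemma}\label{lem:potential}
Suppose $\sum_n\phi_n^{-3/2}<\infty$. There are a compact set $A\subset[1/2,1]$ of positive measure and numbers $T_N>0$ with $\sum_N\sqrt{NT_N}<\infty$ such that, for all large $N$,
\[\int_{A\cap(s,s+9^{-N}]}p_{t-s}(f(t)-y)\,dt\le T_N\qquad(s\ge0,\ y\in\R^2).\]
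\end{lemma}

\begin{proof}
By monotonicity, $\phi_N\ge cN^{2/3}$ and $\sum_NN\phi_N^{-3/2}<\infty$. Put
\[T_N'=N^{-7/6}+\sum_{M\ge N}M\phi_M^{-3}.\]
Then $\sum_N\sqrt{NT_N'}\le C+\sum_M\sum_{N\le M}\sqrt{NM}\,\phi_M^{-3/2}<\infty$.

Regard $[0,1]$ as a probability space, and let $N\le n\le n'<2N$. On each member of $\D_{n'}$, the function $V_n$ oscillates by at most $\min\{1,2\phi_{n'}3^{n-n'}\}$, while $V_{n'}$ has the same average on all of them. So the covariance of $V_n$ and $V_{n'}$ is at most $4\phi_N^{-1}\min\{1,2\phi_{n'}3^{n-n'}\}$, and $\sum_{N\le n<2N}V_n$ has variance at most $CN\phi_N^{-1}\log N$. By \eqref{eq:means} and the inequalities of Chebyshev and Markov,
\[\sum_{N\le n<2N}V_n\le\frac{5N}{\phi_N}\qquad\text{and}\qquad\sum_{n\ge N}\phi_n^{-2}Z_n\le N^{-7/6}\]
outside a set of measure at most $CN^{-1/4}\log N+CN^{-1/6}$. These measures are summable over powers of $2$. Choose a compact set $A\subset[1/2,1]$ of positive measure on which both bounds hold for all large $N$. By Lemma \ref{lem:scale},
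\begin{equation}\label{eq:ongraph}
\int_{|t-t_0|\le9^{-N}}p_{4|t-t_0|}(f(t)-f(t_0))\,dt\le CT_N'\qquad(t_0\in A).
\end{equation}

Now fix $(s,y)$. Let $r$ be the minimum of $t-s+|f(t)-y|^2$ over $t\in A\cap[s,s+9^{-N}]$, attained at $t_0$. If $t-s\ge2r$, then $(t-s)/2\le t-t_0\le t-s$ and $|f(t)-f(t_0)|^2\le2|f(t)-y|^2+t-s$. Hence
\[p_{t-s}(f(t)-y)\le Cp_{4(t-t_0)}(f(t)-f(t_0)),\]
and by \eqref{eq:ongraph} these $t$ contribute at most $CT_N'$.

For the other $t$ we use $|f(t)-y|^2\ge r-(t-s)$. If $9^{-n}<t-s\le9^{1-n}$, this gives
\[p_{t-s}(f(t)-y)\le Ce^{-9^nr/36}\,p_{18\cdot9^{-n}}(f(t)-y).\]
Only levels $n>N$ with $9^nr>1/2$ occur, so by \eqref{eq:density} these $t$ contribute at most $C\phi_N^{-2}\le CT_N'$. Take $T_N=CT_N'$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} ($d=2$, sufficiency)}

Let $f$ be the folded Peano curve, put $X=B-f$, and assume (i). Let $A$ be as in Lemma \ref{lem:potential}. We show that the image under $X$ of Lebesgue measure on $A$ has a continuous density. The set where this density is positive is then a non-empty open subset of the range. This route to interior points is classical; see \cite{Kaufman,GH}.

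Put $\delta_N=9^{-N}$ and
\[L_N(x)=\int_Ap_{\delta_N}(B_{t-\delta_N}-f(t)-x)\,dt.\]
The measures $L_N(x)\,dx$ converge weakly to the image measure, so it is enough to prove that $L_N$ converges locally uniformly.

Fix $x$ and a large $N$, and write $\xi_t(s)=p_{t-s}(B_s-f(t)-x)$. For $s\in[0,1]$ define
\[U_s=\int_{A\cap[s+\delta_{2N},\,s+\delta_N]}\xi_t(s)\,dt,\qquad\Lambda^N_s=\int_{A\cap[0,\,s+\delta_N]}\xi_t(t-\delta_N)\,dt.\]
Then $U_0=U_1=0$, and $0\le U_s\le T_N$ by Lemma \ref{lem:potential}. The process $\Lambda^N$ increases continuously from $0$ to $L_N(x)$. Let $s_t$ be the point of $[t-\delta_N,t-\delta_{2N}]$ nearest to $s$. Since $\xi_t$ is a bounded martingale on this interval,
\[U_s+\Lambda_s^{2N}-\Lambda^N_s=\int_A\big(\xi_t(s_t)-\xi_t(t-\delta_N)\big)\,dt\]
is a bounded continuous martingale. By the product rule, so is
\[(1+\theta U_s)\exp\Big(\int_0^s\frac{\theta\,(d\Lambda^{2N}-d\Lambda^N)}{1+\theta U}\Big),\qquad\text{for }|\theta|T_N\le\tfrac12.\]
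Taking expectations at $s=1$ and using $|(1+\theta U)^{-1}-1|\le2|\theta|T_N$, we get
\[\E\exp\Big(\theta\big(L_{2N}(x)-L_N(x)\big)-2\theta^2T_N\big(L_{2N}(x)+L_N(x)\big)\Big)\le1.\]
Let $\epsilon_N=\sqrt{NT_N}$ and $\theta=\pm N/\epsilon_N$. By Markov's inequality, with probability at least $1-2e^{-30N}$,
\[|L_{2N}(x)-L_N(x)|\le\epsilon_N\big(2L_{2N}(x)+2L_N(x)+30\big).\]

Apply this to the $O(N^29^{8N})$ points of the grid $9^{-4N}\mathbb Z^2$ with $|x|\le N+1$. The functions $L_N$ and $L_{2N}$ are $9^{3N}$-Lipschitz. By the Borel--Cantelli lemma, almost surely, for all large $N$,
\[\sup_{|x|\le N}\Big|\frac{1+L_{2N}(x)}{1+L_N(x)}-1\Big|\le C(\epsilon_N+9^{-N}).\]
The right side is summable, so $L_N$ converges locally uniformly. \qed

\begin{proof}[Proof of Theorem \ref{thm:polar} (sufficiency)]
Here $\sum_n\phi_n^{-3}<\infty$. Let $\nu$ be the image of Lebesgue measure on $[0,1]$ under $X$. Since $p_{|t-s|+2\epsilon}\le4p_{4|t-s|}+2p_{4\epsilon}$ and $f$ is measure preserving, Lemma \ref{lem:scale} and \eqref{eq:means} give
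\[\E\|\nu*p_\epsilon\|_2^2=\int_0^1\!\!\int_0^1p_{|t-s|+2\epsilon}(f(t)-f(s))\,ds\,dt\le C+C\sum_n\phi_n^{-3}.\]
By Fatou's lemma and weak compactness, $\nu$ almost surely has a density in $L^2$. So the range of $X$ has positive area.
\end{proof}

\section{An energy inequality}

Both necessity proofs rest on the inequality in this section. Let $\sigma$ be a positive measure on space-time $\R\times\R^2$ with a bounded, compactly supported density. Its \emph{thermal energy} (see \cite{Watson,KX}) is
\[\En(\sigma)=\iint p_{|t-s|}(x-y)\,\sigma(ds,dx)\,\sigma(dt,dy).\]
For $r,v>0$ let
\[F(r,v)=\iint e^{-|t-s|/r}p_v(x-y)\,\sigma(ds,dx)\,\sigma(dt,dy),\]
and for a time interval $J$ let $\sigma_J=\sigma(J\times\cdot)$. If $J$ ranges over the gaps of a Poisson process of rate $1/r$, then $F(r,v)=\E\sum_J\|p_{v/2}*\sigma_J\|_2^2$. So $F$ is non-increasing in $v$, and it is clearly non-decreasing in $r$.

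The next lemma adapts the familiar fact that, for the indicator $u$ of a set, $\|u(\cdot+h)-u\|_2^2$ is subadditive in $h$. Doubling $h$ costs a factor $2$, rather than the factor $4$ expected for smooth functions.

\begin{lemma}\label{lem:doubling}
Let $0<\rho\le r$ and $0<\delta<1$, and put $R(v)=F(r,v)-F(\rho,v)$. Then
\[R((4-3\delta)r)\le2(1+\delta)R(r)+16\delta^{-2}\big(F(r,\delta r)-F(r,r)\big).\]
\end{lemma}

\begin{proof}
Take Poisson processes $\Pi\subset\Pi'$ on the time axis, of rates $1/r$ and $1/\rho$. Fix a gap $I$ of $\Pi$, and let $J,J',J''$ range over the gaps of $\Pi'$ inside $I$. Put
\[u_J=p_{\delta r/2}*\sigma_J,\qquad u=\sum_Ju_J,\qquad n(x,y)=\sum_{J\ne J'}u_J(x)u_{J'}(y).\]
Since $1_{J\ne J'}\le1_{J\ne J''}+1_{J''\ne J'}$ and all terms are non-negative,
\[u(y)\,n(x,z)\le u(z)\,n(x,y)+u(x)\,n(y,z).\]
Let $m=\max\{u(x),u(z)\}$. If $m\le(1+\delta)u(y)$, it follows that $n(x,z)\le(1+\delta)(n(x,y)+n(y,z))$. Otherwise $m-u(y)\ge\delta m/2$, and we use $n(x,z)\le m^2$. In both cases
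\[n(x,z)\le(1+\delta)\big(n(x,y)+n(y,z)\big)+4\delta^{-2}\big((u(x)-u(y))^2+(u(z)-u(y))^2\big).\]
Put $x=y-h$ and $z=y+h$, integrate over $y$ and sum over $I$. Then average over the Poisson processes and over $h$ with density $p_{(1-\delta)r}$. The left side becomes $R((4-3\delta)r)$. Each $n$ on the right becomes $R(r)$, and each square becomes $2(F(r,\delta r)-F(r,r))$.
\end{proof}

\begin{proposition}\label{prop:energy}
Let $\Gamma(\rho)=\sup_{a\ge1}a^{-1/2}\big(F(\rho,\rho)-F(\rho,a\rho)\big)$. There is an absolute constant $C$ such that
\[\int_0^\infty\Gamma(\rho)\,\frac{d\rho}\rho\le C\En(\sigma).\]
\end{proposition}

\begin{proof}
Write $z=|x-y|^2/(2|t-s|)$ and
\[\langle g(z)\rangle=\iint\frac{g(z)}{2\pi|t-s|}\,\sigma(ds,dx)\,\sigma(dt,dy),\]
so that $\En(\sigma)=\langle e^{-z}\rangle$. Direct integration gives
\[G(a):=\int_0^\infty F(r,ar)\,\frac{dr}r=\Big\langle\frac1{a+z}\Big\rangle.\]
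This is finite, because $(|t|+|x|^2)^{-1}$ is locally integrable on $\R\times\R^2$. Let $\En_*=\langle(1+z)^{-2}\rangle\le G(1)$. We first prove the proposition with $\En_*$ in place of $\En(\sigma)$.

Put $\delta_j=(j+2)^{-2}$ and $\gamma_j(r)=F(4r,\delta_jr)-F(r,4r)$. By monotonicity, $\gamma_j(r)$ bounds the oscillation of $F$ on $[r,4r]\times[\delta_jr,4r]$. Also
\begin{equation}\label{eq:gamma}
\int_0^\infty\gamma_j(r)\,\frac{dr}r=G(\delta_j/4)-G(4)\le16\,\delta_j^{-1}\En_*.
\end{equation}
Let $r_0=\rho$ and $r_{j+1}=(4-3\delta_j)r_j$. The ratios $r_j/\rho$ do not depend on $\rho$ and lie between $c4^j$ and $4^j$. Let $R_j=F(r_j,r_j)-F(\rho,r_j)$, so $R_0=0$. Lemma \ref{lem:doubling} gives
\[R_{j+1}\le\gamma_j(r_j)+F(r_j,r_{j+1})-F(\rho,r_{j+1})\le2(1+\delta_j)R_j+17\delta_j^{-2}\gamma_j(r_j).\]
Since $\prod_j(1+\delta_j)<\infty$,
\[F(\rho,\rho)-F(\rho,r_j)\le R_j+\sum_{i<j}\gamma_i(r_i)\le C2^j\sum_{i\ge0}2^{-i}\delta_i^{-2}\gamma_i(r_i).\]
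Given $a\ge1$, the least $j$ with $r_j\ge a\rho$ satisfies $2^j\le C\sqrt a$. Hence $\Gamma(\rho)\le C\sum_i2^{-i}\delta_i^{-2}\gamma_i(r_i)$, and \eqref{eq:gamma} yields $\int\Gamma(\rho)\,d\rho/\rho\le C_0\En_*$ with $C_0$ absolute.

In particular $G(1)-G(a)\le C_0\sqrt a\,\En_*$ for every $a>1$. Considering $z\le a$ and $z>a$ separately, we see that
\[\frac1{(1+z)^2}\le e^ae^{-z}+\frac2{a-1}\Big(\frac1{1+z}-\frac1{a+z}\Big).\]
Therefore $\En_*\le e^a\En(\sigma)+2C_0\sqrt a\,(a-1)^{-1}\En_*$. Taking $a$ to be a large absolute constant gives $\En_*\le C\En(\sigma)$.
\end{proof}

For the rest of this section and in the next, $f\colon[0,1]\to\R^2$ is an arbitrary $\omega$-continuous function and $X=B-f$. Multiplying $\omega$ by a constant, we assume that $\psi\ge1$ and $|f(t)-f(s)|\le\omega(|t-s|)$. For $\epsilon>0$, let $\chi$ be $\epsilon^{-2}$ times the indicator of $(-\epsilon/2,\epsilon/2)^2$. For an interval $I\subset[0,1]$ and $h>0$ put
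\[L_I(x)=\int_I\chi(X_t-x)\,dt,\qquad g_h(y)=h(1-e^{-y/h}).\]
The function $g_h$ is increasing and concave on $[0,\infty)$, with $y-y^2/2h\le g_h(y)\le y$. The measure in the next lemma is a smoothed form of the last-exit measure of potential theory \cite{Chung}.

\begin{lemma}\label{lem:exit}
Let $|I|>\epsilon^2$ and $h>0$. There is a measure $\sigma$ on $I\times\R^2$, with density at most $\chi(y-f(t))$, such that
\begin{gather}
|\sigma|=\E\int g_h(L_I(x))\,dx\le Ch|I|\Big(\int_{\epsilon^2}^{|I|}\frac{dr}{r\,\psi(r)^3}\Big)^{-1},\label{eq:mass}\\
\int_{\epsilon^2}^{|I|}\frac{F(r,r)}{\psi(r)}\,\frac{dr}r\le Ch|I|.\label{eq:Fint}
\end{gather}
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Write $I=[\alpha,\beta]$ and $k(t,y)=\chi(y-f(t))$, and put
\[q(s,y)=\E\exp\Big(-h^{-1}\int_s^\beta k(t,y+B_t-B_s)\,dt\Big).\]
Let $\sigma$ have density $kq$. The identity $1-e^{-\int_s^\beta b}=\int_s^\beta b(t)e^{-\int_t^\beta b}\,dt$ and the Markov property give
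\[h(1-q(s,y))=\int_{t>s}p_{t-s}(z-y)\,\sigma(dt,dz).\]
Integrating over $y$ at $s=\alpha$ gives the equality in \eqref{eq:mass}. Integrating against $\sigma$ gives $\En(\sigma)\le2h|\sigma|$.

Let $\epsilon^2\le r\le|I|$. Cover $I$ by at most $2|I|/r$ consecutive intervals $J$ of length $r$, and put $S=\sum_J|\sigma_J|^2\ge r|\sigma|^2/(2|I|)$. Each $\sigma_J$ is supported in a disc of radius $2\psi(r)\sqrt r$, hence in $C\psi(r)^2$ squares of side $\sqrt r$. The Cauchy--Schwarz inequality gives
\[F(r,r)\ge\frac{cS}{\psi(r)^2r}\ge\frac{c|\sigma|^2}{\psi(r)^2|I|}.\]
On the other hand, $p_{ar}\le1/(ar)$ gives $F(r,ar)\le CS/(ar)$. If $a$ is a large multiple of $\psi(r)^2$, this is at most $F(r,r)/2$. Thus $F(r,r)\le C\psi(r)\Gamma(r)$, and Proposition \ref{prop:energy} yields
\[\frac{c|\sigma|^2}{|I|}\int_{\epsilon^2}^{|I|}\frac{dr}{r\,\psi(r)^3}\le\int_{\epsilon^2}^{|I|}\frac{F(r,r)}{\psi(r)}\,\frac{dr}r\le Ch|\sigma|.\]
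Since $|\sigma|\le|I|$, both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polar} (necessity)]
Take $I=[0,1]$, divide \eqref{eq:mass} by $h$ and let $h\downarrow0$. Since $L_I>0$ on the range of $X$, letting $\epsilon\downarrow0$ gives
\[\E\,|X([0,1])|\le C\Big(\int_0^1\frac{dr}{r\,\psi(r)^3}\Big)^{-1}.\]
The right side vanishes when the integral diverges.
\end{proof}

\section{Proof of Theorem \ref{thm:main} ($d=2$, necessity)}

Assume that the integral in (i) diverges. Let $\nu$ be the image of Lebesgue measure on $[0,1]$ under $X$. All squares in this section are open and parallel to the axes. Fix a square $U$ with rational corners, and for large $n$ let
\[m_n=\inf\{\nu(Q)/|Q|:\ Q\subset U\text{ is a square of side }2^{-n}\}.\]
This sequence is non-increasing. We will show that if the range covers $U$, then $\sqrt{m_n}$ decreases by an infinite total amount, which is absurd.

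Put $\Psi_N=\max\{N^{2/3},\psi(4^{-3N})\}$, and call $N$ \emph{good} if $\Psi_N\le N^{0.7}$. Since $\psi$ is monotone, $\sum_NN\psi(4^{-3N})^{-3/2}=\infty$. The series still diverges when its terms are truncated at $1$. The values of $N$ that are not good contribute at most $\sum_NN^{-0.05}<\infty$. Hence
\begin{equation}\label{eq:good}
\sum_{N\text{ good}}N\Psi_N^{-3/2}=\infty.
\end{equation}

\begin{proposition}\label{prop:step}
There is an absolute constant $c>0$ with the following property. Let $N$ be good and large, let $\ell=\lceil N^{0.8}\rceil$, and let $N\le n\le2N-27\ell$. With probability at least $1-e^{-N}$, if $N^{-2}\le m_n\le N$ then
\begin{equation}\label{eq:step}
\sqrt{m_{n+27\ell}}\le\max\big\{(1-c)\sqrt{m_n},\ \sqrt{m_n}-c\,\ell\,\Psi_N^{-3/2}\big\}.
\end{equation}
\end{proposition}

To prove this, write $\Psi=\Psi_N$ and take $\epsilon=2^{-n-27\ell}$ in the definition of $L_I$. Then $\psi\le\Psi$ on $[\epsilon^2,1]$. Let $\mathcal I_k$ be the family of $4$-adic intervals of length $4^{-k}$, and call the members of $\mathcal I_{n+\ell}$ \emph{blocks}. Let $u_I(x)$ be the conditional expectation of $L_I(x)$ given the values of $B$ at the endpoints of $I$. For a block $K$ and $n+2\ell\le k\le n+26\ell$, put
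\[a_k(h)=\frac1{|K|}\sum_I\E\int g_h(L_I)\,dx,\qquad b_k(h)=\frac1{|K|}\sum_I\E\int g_h(u_I)\,dx,\]
where $I$ ranges over the members of $\mathcal I_k$ in $K$. By \eqref{eq:mass}, $a_k(h)\le Ch\Psi^3/\ell$. So there is an absolute constant $c_0>0$ such that
\begin{equation}\label{eq:T}
a_k(T)\le\tfrac14,\qquad\text{where }T=c_0\ell\Psi^{-3}\ge c_0N^{-1.3}.
\end{equation}
The following lemma finds a level at which the Brownian bridges have a substantial effect on the occupation density.

\begin{lemma}\label{lem:gap}
For each block there are $k\in[n+2\ell,n+26\ell]$ and $h\ge T$ such that $b_k(h)-a_k(h)\ge1/48$.
\end{lemma}

\begin{proof}
We claim that for $k\le n+25\ell$ and $h,h'>0$ there is $k'\in[k,k+\ell]$ with
\begin{equation}\label{eq:chain}
b_{k'}(h')\ge a_k(h)-\frac1{500}-C\,\frac{\Psi h}{\ell h'}.
\end{equation}
For each $I\in\mathcal I_k$ in $K$, let $\sigma^I$ be the measure from Lemma \ref{lem:exit}, and let $F^I$ be the associated function. By \eqref{eq:Fint}, there is $r\in[4^{-k-\ell},4^{-k}]$ with
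\[\sum_IF^I(r,r)\le C\Psi h|K|/\ell.\]
Choose $k'\in[k,k+\ell]$ with $r/4\le4^{-k'}\le r$. For $J\in\mathcal I_{k'}$ with $J\subset I$, let $\tilde\sigma^J$ be the restriction of $\sigma^I$ to the times in $J$ at distance at least $|J|/1000$ from its endpoints. The time marginal of $\sigma^I$ has density at most $1$, so
\[\sum_J|\tilde\sigma^J|\ge\Big(a_k(h)-\frac1{500}\Big)|K|.\]

Let $\tilde k$ be the density of $\tilde\sigma^J$, and let $\tilde u_J(x)$ be the conditional expectation of $\int_J\tilde k(t,B_t-x)\,dt$ given $B$ at the endpoints of $J$. Then $\tilde u_J\le u_J$ and $\int\tilde u_J=|\tilde\sigma^J|$. Let $B'$ be a conditionally independent copy of $B$ given these endpoint values. Each coordinate of $B_s-B'_t$ has variance
\[v(s,t)=|J|\big(s'(1-t')+t'(1-s')\big),\]
where $s',t'\in[0,1]$ are the relative positions of $s,t$ in $J$. For the retained times, $r/4000\le v(s,t)\le r$ and $|t-s|\le r$. Therefore
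\[\sum_J\E\int\tilde u_J^2=\sum_J\iint p_{v(s,t)}(y-z)\,\tilde\sigma^J(ds,dy)\,\tilde\sigma^J(dt,dz)\le C\sum_IF^I(r,r).\]
Now $g_{h'}(u_J)\ge\tilde u_J-\tilde u_J^2/2h'$ gives \eqref{eq:chain}.

Next, for $I\in\mathcal I_k$,
\[\E\int L_I^2\le\int_I\int_I\min\{\epsilon^{-2},|t-s|^{-1}\}\,ds\,dt\le C\ell|I|,\]
so $a_k(N)\ge1-C\ell/N=1-o(1)$. Put $h_i=N(T/N)^{i/24}$ for $0\le i\le24$. Then
\[\frac{\Psi h_{i-1}}{\ell h_i}\le CN^{2.3/24-0.1}=o(1).\]
Start from $k_0=n+2\ell$, and let $k_i$ be the level given by \eqref{eq:chain} for $k=k_{i-1}$, $h=h_{i-1}$ and $h'=h_i$. Summing and using \eqref{eq:T}, we obtain
\[\sum_{i=1}^{24}\big(b_{k_i}(h_i)-a_{k_i}(h_i)\big)\ge a_{k_0}(N)-a_{k_{24}}(T)-\frac{24}{500}-o(1)\ge\frac12.\]
So one of the terms is at least $1/48$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
\emph{Step 1: conditioning.} Divide each block into the intervals of the level given by Lemma \ref{lem:gap}. This defines a deterministic partition of $[0,1]$. Below, $I$ ranges over its members, and $h_I\ge T$ is the corresponding value of $h$. Let $\G$ be generated by the values of $B$ at the partition points, and let $\bar B$ be the linear interpolation of these values. Write $\E_\G$ for conditional expectation given $\G$.

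Let $\Omega_I$ be the event that $|B-\bar B|\le2^{-n-\ell}$ on $I$, and let $\Omega=\bigcap_I\Omega_I$. Since $|I|\le4^{-n-2\ell}$, we have $\P(\Omega_I^c)\le Ce^{-c4^\ell}$. Define functions of $x$ by
\[Y_I=L_I1_{\Omega_I},\qquad v_I=\E_\G Y_I,\qquad\gamma_I=g_{h_I}(v_I)-\E_\G\,g_{h_I}(Y_I),\]
and let $Y,v,\gamma$ be their sums over $I$. Then $0\le\gamma_I\le v_I$ and $\int v_I\le|I|$. Since $g_{h_I}$ is increasing and $1$-Lipschitz,
\[\E\int\gamma_I\ge\E\int\big(g_{h_I}(u_I)-g_{h_I}(L_I)\big)-|I|\,\P(\Omega_I^c).\]

The variable $\int\gamma_I\in[0,|I|]$ depends only on the increment of $B$ over $I$, and each block contains at least $4^\ell$ intervals $I$, all of the same length. By Lemma \ref{lem:gap} and Hoeffding's inequality, each block $K$ satisfies
\begin{equation}\label{eq:blockgap}
\sum_{I\subset K}\int\gamma_I\ge|K|/100
\end{equation}
except with probability $e^{-c4^\ell}$. Also $\bar B(K)$ has diameter at most $\Psi2^{-n-\ell}$, except with probability $Ce^{-c\Psi^2}\le Ce^{-cN^{4/3}}$. There are at most $4^{2N}$ intervals and blocks. So outside an event of probability $o(e^{-N})$, the event $\Omega$ occurs and both of these $\G$-measurable properties hold for every block. We now condition on $\G$ and assume the two properties.

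Let $\Delta_K$ be the closed disc of diameter $D=N2^{-n-\ell}$ centered at the value of $X$ at the left endpoint of $K$. For $I\subset K$, the function $Y_I$ vanishes outside $\Delta_K$. On $\Omega$ we also have $X(K)\subset\Delta_K$.

\smallskip
\emph{Step 2: many candidate points.} Among the squares $Q\subset U$ of side $2^{-n}$, choose one that minimizes
\[w(Q)=|Q|^{-1}\sum_{K:\,\Delta_K\subset Q}|K|,\]
and put $w=\max\{w(Q),N^{-2}\}$. Both $Q$ and $w$ are determined by $\G$. On $\Omega\cap\{m_n\ge N^{-2}\}$ we have $w\le m_n$, so we may assume $w\le N$. Let
\[\lambda=\min\big\{1/2,\sqrt{\ell T/2w}\big\}\ge1/N.\]
Let $Q^-$ be the set of points of $Q$ at distance more than $D$ from $\partial Q$. Every $\Delta_K$ that meets $Q^-$ lies in $Q$, and $v_I-\lambda\gamma_I\ge0$. So \eqref{eq:blockgap} gives
\[\int_{Q^-}(v-\lambda\gamma)\le(1-\lambda/100)\,w|Q|.\]
By Markov's inequality, the set of $x\in Q^-$ with
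\begin{equation}\label{eq:candidate}
v(x)-\lambda\gamma(x)\le(1-\lambda/200)\,w
\end{equation}
has area at least $(\lambda/200-4N2^{-\ell})|Q|\ge|Q|/(400N)$. It therefore contains $c4^\ell N^{-3}$ points at mutual distances greater than $D$. No disc $\Delta_K$ contains two of these points, so the values of $Y$ at them are conditionally independent.

\smallskip
\emph{Step 3: change of measure.} Fix one of these points $x$ and drop it from the notation. Since $\gamma\le v$ and $\lambda\le1/2$, \eqref{eq:candidate} implies $v\le2w$. Put
\[\xi_I=e^{-Y_I/h_I}-\E_\G e^{-Y_I/h_I},\qquad W=\prod_I(1+\lambda\xi_I).\]
The factors are positive and conditionally independent, so $\E_\G W=1$. We have $g_h'(y)=e^{-y/h}$. By concavity, $g_h(v_I)\le g_h(Y_I)+g_h'(Y_I)(v_I-Y_I)$, and hence $\E_\G[\xi_IY_I]\le-\gamma_I$. Also $\E_\G\xi_I^2\le\E_\G(1-e^{-Y_I/h_I})^2\le v_I/T$. Thus
\[\E_\G[WY]\le v-\lambda\gamma\le(1-\lambda/200)\,w,\qquad\E_\G W^2\le e^{\lambda^2v/T}\le e^\ell.\]
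By Markov's inequality, the event $\{Y\le(1-\lambda/400)w\}$ has probability at least $\lambda/400$ under the measure with density $W$. By the Cauchy--Schwarz inequality, its conditional probability under $\P$ is at least $(\lambda/400)^2e^{-\ell}$.

This event therefore occurs at one of the points from Step 2, except with probability $\exp(-c(4/e)^\ell N^{-5})=o(e^{-N})$. On $\Omega$, the number $Y(x)$ is the average density of $\nu$ on the square of side $\epsilon$ centered at $x$, and this square lies in $U$. Hence
\[\sqrt{m_{n+27\ell}}\le(1-\lambda/800)\sqrt w=\max\Big\{\Big(1-\frac1{1600}\Big)\sqrt w,\ \sqrt w-\frac{\sqrt{\ell T/2}}{800}\Big\}.\]
The last expression is increasing in $w$. Since $w\le m_n$ and $\ell T=c_0\ell^2\Psi^{-3}$, this proves \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} ($d=2$, necessity)]
By the Borel--Cantelli lemma, almost surely the conclusion of Proposition \ref{prop:step} holds for all large good $N$ and all admissible $n$. Suppose that the range of $X$ covers $U$.

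Let $N$ be good and large, let $N\le n\le2N$, and put $r=4^{-n}N^{-2}\ge4^{-3N}$. By L\'evy's modulus of continuity \cite[Theorem 1.14]{MP}, $X$ moves by at most $(\Psi_N+C\sqrt N)\sqrt r<2^{-n-1}$ in time $r$. The center of any square $Q\subset U$ of side $2^{-n}$ is visited, so $\nu(Q)\ge r$. Hence $m_n\ge N^{-2}$. Also $m_n\le N$ for large $N$, since $(m_n)$ is non-increasing.

Apply \eqref{eq:step} at $n=N+27\ell i$ for $0\le i<\lfloor N/27\ell\rfloor$. Since $N^{-2}\le m_n\le N$, the first term can be the maximum in only $O(\log N)$ of these steps. The number of steps is of order $N^{0.2}$, so at least half of them decrease $\sqrt{m_n}$ by $c\,\ell\,\Psi_N^{-3/2}$. Therefore
\[\sqrt{m_N}-\sqrt{m_{2N}}\ge cN\Psi_N^{-3/2}\]
for all large good $N$. This contradicts \eqref{eq:good}. So almost surely the range covers no rational square, and being compact, it is nowhere dense.
\end{proof}

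\section{Proof of Theorem \ref{thm:main} ($d>2$)}

The Hilbert curve $H\colon[0,1]\to[0,1]^d$ is continuous and maps the $2^{dn}$ intervals $[k2^{-dn},(k+1)2^{-dn}]$ onto the $2^{dn}$ closed dyadic cubes of side $2^{-n}$ (see \cite{Sagan,APV}). It follows that $H$ is measure preserving and $1/d$-H\"older. We use no other property of $H$.

The construction below uses the overlapping cubes, connection intervals and level-dependent overlaps of \cite{APV}. The new point is that the overlaps can be made so small that the connection intervals cost only a constant factor in time.

\begin{theorem}\label{thm:endpoint}
There is a $1/d$-H\"older function $f\colon[0,1]\to\R^d$ such that, whenever $g\colon[0,1]\to\R^d$ is $\gamma$-H\"older for some $\gamma>1/d$, the range of $f+g$ contains a cube.
\end{theorem}

\begin{proof}
For a sequence $a\in\{0,\dots,2^d-1\}^{\mathbb N}$, let
\[t(a)=\sum_{n\ge1}a_n2^{-dn},\qquad k_n(a)=\sum_{i\le n}a_i2^{d(n-i)}.\]
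The word $a_1\dots a_n$ labels an interval and hence a dyadic cube. The center of this cube differs from the center of its parent by $2^{-n-1}\varepsilon_n(a)$, with $\varepsilon_n(a)\in\{-1,1\}^d$. As $a_n$ varies, $\varepsilon_n(a)$ takes all $2^d$ values. Put $z_n=2^{-n}/n$ and $r_n=2^{-n}-z_n$, and define
\begin{align*}
\Phi(a)&=\sum_{n\ge1}r_n\varepsilon_n(a)=2H(t(a))-(1,\dots,1)-\sum_{n\ge1}z_n\varepsilon_n(a),\\
\theta(a)&=\frac13\Big(t(a)+\sum_{n\ge1}z_n^d\,k_n(a)\Big).
\end{align*}
Since $\sum_nn^{-d}<2$, we have $\theta(a)\in[0,1]$. If $a$ and $b$ first differ at position $n$, and $a_n<b_n$, then
\[\tfrac13\big(t(b)-t(a)+z_n^d\big)\le\theta(b)-\theta(a)\le2^{-d(n-1)}.\]
Consequently
\[|\Phi(b)-\Phi(a)|\le C(t(b)-t(a))^{1/d}+Cz_n\le C(\theta(b)-\theta(a))^{1/d}.\]
Set $f(\theta(a))=\Phi(a)$, and extend $f$ coordinatewise to a $1/d$-H\"older function on $[0,1]$.

On the sequences with a given prefix of length $n$, the function $g\circ\theta$ oscillates by at most $C2^{-d\gamma n}$. For all $n\ge n_0$, with $n_0$ large enough, this is at most
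\[\frac{2^{-n-1}}{(n+1)(n+2)}=2r_{n+2}-r_{n+1}.\]
For a word $w$ of length $n$, put $y(w)=g(\theta(w00\dots))+\sum_{k\le n}r_k\varepsilon_k(w)$. Suppose that $n\ge n_0$ and $\|x-y(w)\|_\infty\le2r_{n+1}$. Extend $w$ by one digit to a word $w'$ such that $\varepsilon_{n+1}(w')$ has the signs of $x-y(w)$. Then
\[\|x-y(w')\|_\infty\le r_{n+1}+(2r_{n+2}-r_{n+1})=2r_{n+2}.\]
Iterating gives a sequence $a$ with $x=g(\theta(a))+\Phi(a)$. So for any word $w$ of length $n_0$, the range of $f+g$ contains the cube of side $4r_{n_0+1}$ centered at $y(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} ($d>2$)]
Almost surely $B$ is $2/5$-H\"older, and $2/5>1/d$. If (ii) holds, every $1/d$-H\"older function is $\omega$-continuous, and we apply Theorem \ref{thm:endpoint} with $g=-B$.

If (ii) fails, take $t_k\to0$ with $\omega(t_k)^d=o(t_k)$. For any $\omega$-continuous $f$, the range of $B-f$ is covered by $2/t_k$ balls of radius $C(\omega(t_k)+t_k^{2/5})$. Their total volume tends to zero, so the range is a compact null set.
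\end{proof}

\section{Proof of Theorem \ref{thm:Hilbert}}

Let $d\ge3$ and $X=H-B$. In this section $I_n(t)$ is the interval $[k2^{-dn},(k+1)2^{-dn}]$ that contains $t$. We first show that Brownian motion tears holes in the curve near a typical time. We then show that the rest of the curve cannot fill all of them.

\begin{lemma}\label{lem:holes}
For almost every $t$, almost surely, the following hold for all small $\delta>0$. First, $X_s\ne X_t$ when $0<|s-t|\le\delta$. Second, $X_t$ is not an interior point of $X([t-\delta,t+\delta])$.
\end{lemma}

\begin{proof}
Since $H$ is measure preserving, the Borel--Cantelli lemma shows that almost every $t$ satisfies $\dist(H(t),\partial H(I_n(t)))\ge2^{-n}n^{-2}$ for all large $n$. Fix such a $t$. Then $|H(s)-H(t)|\ge|s-t|^{2/5}$ for $s$ near $t$. So almost surely, for small $\delta$,
\begin{equation}\label{eq:dominate}
|B_s-B_t|\le\frac{|H(s)-H(t)|}{2+8\sqrt d}\qquad(|s-t|\le\delta).
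\end{equation}
This gives the first assertion.

Among the $2^d$ children of $I_n(t)$ there are $d2^{d-1}$ pairs whose cubes share a face, and only $2^d-1$ consecutive pairs. So we can choose disjoint children $J,J'$ whose cubes share a face. Let $z$ be the center of this face, and let $e$ be its unit normal pointing into $H(J')$. Let $E_n$ be the event
\[\max_{s\in J}\langle B_t-B_s,e\rangle<\min_{s\in J'}\langle B_t-B_s,e\rangle.\]
By scaling, $\P(E_n)\ge c>0$. Blumenthal's zero-one law, applied to $(B_{t+s}-B_t,B_{t-s}-B_t)$, shows that almost surely $E_n$ occurs infinitely often.

On $E_n$, choose $\kappa$ strictly between the two sides and put $y=z-B_t+\kappa e$. Then $\kappa=o(2^{-n})$, so $y\to X_t$ as $n\to\infty$, and
\[X_s-y=(H(s)-z)+(B_t-B_s)-\kappa e.\]
The inner product of this vector with $e$ is negative for $s\in J$ and positive for $s\in J'$. For any other $s$ we have $|H(s)-z|\ge2^{-n-2}$, and hence $|H(s)-H(t)|\le(1+4\sqrt d)|H(s)-z|$. If also $|s-t|\le\delta$, then \eqref{eq:dominate} gives $|X_s-y|\ge2^{-n-3}-|\kappa|>0$ for large $n$. Thus $y\notin X([t-\delta,t+\delta])$.
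\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hilbert}]
Let $\nu$ be the image of Lebesgue measure under $X$. For a finite measure $\mu$, let $D\mu(x)$ be the lower limit of $\mu(O)/|O|$ over balls $O$ centered at $x$ with radius tending to $0$. The limit exists almost everywhere and is the density of the absolutely continuous part of $\mu$. Almost surely $X$ is $1/d$-H\"older. So there is a random $\beta>0$ such that, for every $t$, the occupation measure of any neighborhood of $t$ has lower density at least $\beta$ at $X_t$.

We claim that almost surely, for almost every $t$, there are balls $O_k$ shrinking to $X_t$, not necessarily containing it, with
\begin{equation}\label{eq:drop}
\limsup_k\nu(O_k)/|O_k|\le D\nu(X_t)-\beta.
\end{equation}
By Fubini's theorem it suffices to treat a fixed $t\in(0,1)$ as in Lemma \ref{lem:holes}. Fix a small rational $\delta$, and let $\nu'$ be the occupation measure of the times outside $(t-\delta,t+\delta)$. Condition on $B$ outside this interval and on the increments $B_s-B_t$ for $|s-t|\le\delta/2$. This determines $\nu'$ and the compact set $S=X([t-\delta/2,t+\delta/2])-X_t$. Conditionally, $X_t$ is still a non-degenerate Gaussian vector.

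If $0$ is not interior to $S$, choose balls $O_k'$ disjoint from $S$ whose centers and radii tend to $0$. By the differentiation theorem and the continuity of translations in $L^1$, the functions $x\mapsto\nu'(x+O_k')/|O_k'|$ converge to $D\nu'$ in Lebesgue measure. Along a subsequence they converge almost everywhere, hence almost surely at $x=X_t$. Put $O_k=X_t+O_k'$. If $\delta$ is small enough for Lemma \ref{lem:holes} to apply, then $O_k$ misses $X([t-\delta,t+\delta])$ for large $k$. Therefore
\[\nu(O_k)/|O_k|\longrightarrow D\nu'(X_t)\le D\nu(X_t)-\beta,\]
which proves the claim.

Suppose now that the range contains an open ball $U$. Let $m$ be the infimum of $\nu(O)/|O|$ over balls $O\subset U$. Some such ball has ratio less than $m+\beta$, so $D\nu<m+\beta$ on a subset of $U$ of positive volume. Since $D\nu\ge\beta$ on $U$, this subset has positive $\nu$-measure. It therefore contains a point $X_t$ at which \eqref{eq:drop} holds. This gives a ball in $U$ with ratio less than $m$, a contradiction.
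\end{proof}

Together with the non-polarity of $H$ proved in \cite{APV} and the zero-one law of \cite{PS}, Theorem \ref{thm:Hilbert} shows that for $d\ge3$ the range of $B-H$ is almost surely a nowhere dense set of positive volume.

\end{document}
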